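\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\nat}{\mathsf{nats}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Universal Compression of Graphical Data with Hidden Edges:\\ Entropy Equals Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse graph is often the visible trace of another graph that is not observed. We study graphs whose edges join the two ends of short walks, chosen by an arbitrary local rule, in a hidden sparse random graph. These are the graphical counterparts of hidden Markov sources, and they may have many short cycles. We prove that the Shannon entropy of such a graph on $n$ vertices is $\E\rank(A)\log n+o(n\log n)$, where the matrix $A$ records which hidden edges each walk uses. We give one lossless compression scheme that attains this value without knowing the rule or the hidden graph, and we prove a strong converse. The rate is not a function of the local weak limit, and it can be smaller by any factor than the benchmark given by the Bordenave--Caputo entropy. When the walks are fixed words in random permutations, we determine the entropy to within $O(\sqrt n\log^2 n)$. One consequence is that any two noncommuting words in random permutations become independent uniform permutations after $o(n)$ of their values are changed.
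\end{abstract}

\section{Introduction}

Many data sets that take the form of a graph are produced from a second graph, which nobody records. Two people meet through a common workplace. Two proteins are reported to interact because a short pathway joins them. Two hosts of an overlay network are linked by a route through the physical network. In each case a visible edge joins the ends of a short walk in a hidden graph. This mechanism is also a standard explanation for the triangles seen in real networks. For time series the corresponding sources are the hidden Markov models, and a universal compressor is expected to reach their Shannon entropy. This paper finds the entropy of these graphical sources to leading order and gives a universal scheme that reaches it.

\subsection{Prior work}

Our starting point is the work of Delgosha and Anantharam \cite{DA}. For marked graphs with $n$ vertices, $m$ edges and a local weak limit $\mu$ supported on trees, their scheme uses at most $m\log n+n\Sigma(\mu)+o(n)$ nats. Here $\Sigma$ is the marked version of the entropy of Bordenave and Caputo \cite{BC}. Later work lowered the complexity and allowed heavy tails \cite{DAlow,DAheavy}, treated distributed compression \cite{DAdist}, and gave a scheme for block models \cite{BWWW}. The converse in \cite{DA} concerns the least compressible source with a given limit. It does not give the entropy of a particular source, and $\Sigma(\mu)=-\infty$ as soon as $\mu$ has cycles. The sofic dimension \cite{DKP} allows cycles, but it too counts all finite models of a limit.

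Shannon entropies of sparse graphs have mostly been computed one model at a time; see for instance \cite{CS,VCB}. Aldous and Ross \cite{AR} found the constant $c$ in the growth law $cn\log n$ for several models and proposed this regime for a general theory.

A word in independent uniform permutations is the simplest source with hidden edges. Larsen and Shalev \cite{LS} proved that a single nontrivial word takes at least $n!/n^{O(1)}$ values. Puder and Parzanchevski \cite{PP} proved that a tuple of words is exactly uniform for all $n$ only if it is part of a free basis. We know of no earlier determination of the entropy of a general tuple. The rank of a routing matrix is familiar in network tomography, where it counts independent path measurements in a \emph{known} network \cite{CBSK}.

The proofs use several existing ideas. We add one vertex at a time as in \cite{ASS}, and remove correlations by pinning as in \cite{Mon,CKPZ}. The local functional that results is the one that defines Bowen's $f$-invariant \cite{Bow}. Shomroni \cite{Sho} bounded such functionals for polymatroids on Stallings graphs. Our bound uses a version of spatial coupling and of its potential function analysis \cite{KRU,YJNP}. Invariant orders and heights play related roles in \cite{Min,PW,OAI}. Part (b) of Theorem~\ref{thm:tree} is a probabilistic counterpart of a theorem of Jaikin-Zapirain \cite{JZ}, which we use only to identify the constant in Theorem~\ref{thm:words}.

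\subsection{Our contributions}

We call the hidden graph the \emph{underlay}, the walks \emph{routes}, and the visible graph $W_n$ the \emph{overlay}. The underlay may be an Erd\H{o}s--R\'enyi graph, a random graph with given degrees, or a block model. The rule that selects the routes is an arbitrary randomized local rule. Let $A_n$ be the signed incidence matrix between routes and hidden edges. Our main result is
\[
H(W_n)=\E\rank(A_n)\,\log n+o(n\log n).
\]
Thus each linearly independent route costs one vertex name, and the other routes cost nothing at this order. We prove the asymptotic equipartition property and a strong converse, construct a universal scheme, and obtain the Slepian--Wolf region for several overlays on one underlay. For words in random permutations we also find the term of order $n$.

The overlay is not a linear function of the underlay, and the decoder does not know $A_n$. Even when $A_n$ has full column rank, there is no evident way to recover a hidden edge. The converse therefore avoids reconstruction. We first bound the entropy gained by adding a vertex in terms of local conditional entropies. We then prove an inequality for these entropies on the infinite tree, by inserting its edges in the order given by a tree-indexed random walk. The same sweep produces the graph that the encoder describes.

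Two limitations should be stated. For general overlays we determine only the term of order $n\log n$. Also, our scheme uses exhaustive search, and we make no claim about its running time.

Section~\ref{sec:prelim} defines the sources. Section~\ref{sec:dim} introduces the dimension that governs them and proves the tree inequality. Section~\ref{sec:main} states the main results. Section~\ref{sec:scheme} gives the scheme and proves its optimality, with technical lemmas left to the appendices. Section~\ref{sec:concl} concludes.

\subsection{Notational conventions}

Logarithms are natural and $H$ is Shannon entropy. For a binary string $x$, $\nat(x)$ is its length times $\log 2$. We write $[n]=\{1,\dots,n\}$. Ranks of matrices are over $\mathbb{R}$. Implied constants may depend on the source but not on $n$.

\section{Preliminaries}\label{sec:prelim}

A \emph{marked graph} is a simple graph with a mark at each vertex and at each end of each edge, all taken from fixed finite sets. The \emph{star} of a vertex consists of its mark and the multiset of pairs (near mark, far mark) on its edges. Its \emph{$R$-ball} is the rooted marked subgraph induced by the vertices within distance $R$. Random marked graphs \emph{converge locally in probability} if there is a law $\mu$ on locally finite rooted marked graphs such that, for each $R$, the empirical distribution of the $R$-balls converges in probability to the law of the $R$-ball of the root under $\mu$.

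\subsection{Underlays and Overlays}

\begin{definition}
An \emph{underlay} is a sequence of random marked graphs $X_n$ on $[n]$ that converges locally in probability, and for which $\P(X_n=G)$ depends only on the empirical distribution of the stars of $G$.
\end{definition}

This covers $\mathcal G(n,d/n)$, random regular graphs, and uniform graphs with a prescribed degree distribution. It covers sparse block models, with each end of an edge marked by the community of that endpoint.

\begin{definition}
Give the vertices of an underlay independent uniform labels in $[0,1]$. A \emph{rule} of radius $R$ assigns to the labelled $R$-ball of a vertex $v$, measurably and compatibly with isomorphisms, a finite list of walks that start at $v$ and have length at most $R$. These walks are the \emph{routes}. We assume that the number of routes from vertex $1$ is uniformly integrable in $n$. The \emph{overlay} $W_n$ is the simple graph on $[n]$ that joins the two ends of every route whose ends differ. It may be marked in any way. The \emph{routing matrix} $A_n$ has a row for each route and a column for each edge of $X_n$, oriented arbitrarily. Its entry is the number of forward traversals of the edge minus the number of backward traversals.
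\end{definition}

Triadic closures, random intersection graphs, and graph powers with randomly deleted edges are overlays.

\subsection{The Permutation Model}

Let $F$ be the free group on a set $S$ of $r\ge1$ generators. Let $T$ be its Cayley tree, with edges $(x,xs)$ for $x\in F$ and $s\in S$. Independent uniform permutations $\sigma=(\sigma_s)_{s\in S}$ of $[n]$ define a right action $v\cdot x$ of $F$. They also define a multigraph with an edge $(v,s)$ from $v$ to $v\cdot s$.

Give the vertices i.i.d.\ marks from an arbitrary probability space, and fix $L\ge 1$. A rule now assigns to $v$ a \emph{list} of nontrivial reduced words of length at most $L$, as a fixed measurable function of the marks of $(v\cdot x)_{|x|\le L}$. A word $w$ on the list gives a route from $v$ to $v\cdot w$. We define $W_n$ and $A_n$ as before and call the result a \emph{permutation overlay}.

We use the following transportation inequality. It is the dual form \cite{BG} of Maurey's concentration inequality for permutations \cite{Mau}.

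\begin{lem}\label{lem:transport}
Let $P$ be the law of $k$ independent uniform permutations of sets of size at most $n$. If $Q$ has relative entropy $\kappa$ with respect to $P$, then $P$ and $Q$ can be coupled so that the expected number of disagreeing values is $O_k(\sqrt{n\kappa})$.
\end{lem}

\section{A Notion of Dimension for Routes on the Tree}\label{sec:dim}

Let $B\subset F$ be the ball of radius $2L$ about the identity $1$. For adjacent $x,y\in F$ put $B_{xy}=xB\cap yB$. The set $B_{1s}=B\cap sB$ has one element for each $s$-edge inside $B$. Since $B$ spans a tree,
\begin{equation}\label{eq:euler}
|B|-\sum_{s\in S}|B_{1s}|=1 .
\end{equation}

A \emph{route field} is a random family $\Lambda=(\Lambda_x)_{x\in F}$ of lists whose law is invariant under left translation. Its routes are the pairs $(x,xw)$ with $w\in\Lambda_x$.

Let $h:F\to\mathbb R$ have $h(1)=0$ and i.i.d.\ standard Gaussian increments $h(xs)-h(x)$, independent of everything else. Fix distinct numbers $\theta_s\in(0,1)$ for $s\in S$, and give the tree edge $(x,xs)$ the \emph{time} $h(x)+\theta_s$. Translating the increments changes all times by a common constant. So any construction that uses only differences of times is invariant.

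\begin{definition}
The \emph{dimension} $D(\Lambda)\in[0,r]$ is the expected number of $s\in S$ for which $1$ and $s$ are joined by a finite chain made of routes and of tree edges with time less than that of $(1,s)$.
\end{definition}

\begin{thm}\label{thm:tree}
Let $\Lambda$ be a route field.
\begin{enumerate}
\item[(a)] If route fields $\Lambda^{(n)}$, with the same $L$, converge to $\Lambda$ in finite-dimensional distributions, then $\liminf D(\Lambda^{(n)})\ge D(\Lambda)$.
\item[(b)] There is an equivalence relation $\approx$ on $F$, an equivariant measurable function of $\Lambda$ and the increments of $h$, that relates the two ends of every route and satisfies
\[
1+\E\Big[\sum_{s}k(B_{1s})-k(B)\Big]=D(\Lambda),
\]
where $k(A)$ is the number of classes that meet $A$.
\item[(c)] Let $g$ be a random real function on the finite subsets of $F$, with integrable values and $g(\emptyset)=0$, such that $(\Lambda,g)$ has an invariant law. Suppose there is a constant $\eta\ge0$ with $g(\{x\})=\eta$ for all $x$ and $g(\{x,y\})=\eta$ for all routes $(x,y)$. Put
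\[
\delta=\max_{A,A'\subseteq B}\big(g(A\cup A')+g(A\cap A')-g(A)-g(A')\big)\ge0 .
\]
Then
\begin{equation}\label{eq:tree}
\E\Big[g(B)-\sum_s g(B_{1s})\Big]\le(1-D(\Lambda))\,\eta+(2|B|+r)\,\E\delta .
\end{equation}
\end{enumerate}
\end{thm}

All three parts come from one sweep through the tree. Call the routes and the tree edges \emph{links}. We say that $x$ \emph{owns} the links $(x,xw)$ and $(x,xs)$, and we treat a route and a tree edge with the same ends as different links. Fix $K\in\{1,2,\dots,\infty\}$ and distinct numbers $\theta'_w\in(0,1)$, and give the route $(x,xw)$ the time $h(x)+\theta'_w-K$. A link of finite time is \emph{pivotal} if its ends are not joined by a chain of strictly earlier links.

For a finite set $A$, let $\pi_t(A)$ be the partition of $A$ according to connectivity through links of time at most $t$. The connecting chains may leave $A$. This partition coarsens as $t$ grows. It therefore has one-sided limits $\pi_{t\pm}(A)$, and it takes constant values $\pi_{\pm\infty}(A)$ near $\pm\infty$. The partition $\pi_{+\infty}(A)$ has one block. If $K<\infty$, then $\pi_{-\infty}(A)$ consists of singletons, because each vertex meets finitely many links.

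For a partition $\pi$, let $g(\pi)$ be the sum of $g$ over its blocks. For disjoint sets put $I(Y_1,\dots,Y_m)=\sum_i g(Y_i)-g(\bigcup_iY_i)$. Finally, let
\[
\Phi_\pm=\E\Big[g(\pi_{\pm\infty}(B))-\sum_s g(\pi_{\pm\infty}(B_{1s}))\Big].
\]

\begin{lem}\label{lem:sweep}
For $g$ as in Theorem~\ref{thm:tree}(c),
\[
\Phi_+\le\Phi_--\E\sum_{(1,y)\text{ pivotal}}I(\{1\},\{y\})+2|B|\,\E\delta ,
\]
where the sum is over links owned by $1$. If $g=1$ on all nonempty sets, then $\delta=0$ and equality holds.
\end{lem}

\begin{proof}
If $Y_1,\dots,Y_m\subseteq B$ are disjoint and $Z_i\subseteq Y_i$, then
\begin{equation}\label{eq:mono}
I(Y_1,\dots,Y_m)\ge I(Z_1,\dots,Z_m)-m\delta .
\end{equation}
To see this, enlarge $Z_i$ to $Y_i$ for one $i$ at a time, and apply the definition of $\delta$ to $Y_i$ and the current union.

For adjacent $x,y$, let $M_{x\to y}(t)$ be the partition of $B_{xy}$ according to connectivity through those links of time at most $t$ whose owners lie on the $x$ side of the edge $xy$. A link owned by $z$ has both ends in $zB$. Balls in a tree are convex, so a vertex that lies in $zB\cap z'B$, with $z$ and $z'$ on opposite sides of $xy$, lies in $B_{xy}$. Cut a chain of links wherever its owner changes side. This shows that
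\begin{itemize}
\item $\pi_t(B_{xy})$ is the join of $M_{x\to y}(t)$ and $M_{y\to x}(t)$;
\item $\pi_t(B)$ is generated by the partitions $M_{x\to1}(t)$, for $x$ adjacent to $1$, and the links of time at most $t$ owned by $1$.
\end{itemize}

Each $M_{x\to y}$ is monotone in $t$, so it has finitely many jump times. Measured relative to $h(x)$, these times depend only on $\Lambda$ and the increments on the $x$ side. Condition on everything except the increments on the edges at $1$. The jump times of the different $M_{x\to1}$ are then fixed finite sets shifted by independent Gaussians. Almost surely these sets are disjoint, and they avoid the times of the links owned by $1$. In the same way, $M_{x\to y}$ and $M_{y\to x}$ almost surely have no common jump time. \emph{So at any time at most one input to $B$, or to $B_{xy}$, changes.}

Let $\phi(x\to y)$ be the sum of $g(\pi_{t+}(B_{xy}))-g(\pi_{t-}(B_{xy}))$ over the jump times $t$ of $M_{x\to y}$. Then
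\begin{equation}\label{eq:edge}
g(\pi_{+\infty}(B_{xy}))-g(\pi_{-\infty}(B_{xy}))=\phi(x\to y)+\phi(y\to x).
\end{equation}

Now follow $g(\pi_t(B))$. Suppose that $M_{x\to1}$ jumps at time $t$. Whenever blocks $Y_1,\dots,Y_m$ of $\pi_{t-}(B)$ merge at this time, each of them meets $B_{x1}$. Their traces $Z_i=Y_i\cap B_{x1}$ are blocks of $\pi_{t-}(B_{x1})$ that merge, and every merger in $B_{x1}$ arises in this way. By \eqref{eq:mono}, the change $-I(Y_1,\dots,Y_m)$ on $B$ is at most the change $-I(Z_1,\dots,Z_m)$ on $B_{x1}$ plus $m\delta$.

Suppose instead that a link $(1,y)$ owned by $1$ arrives at time $t$. Two blocks merge if the link is pivotal, and nothing happens otherwise. In the first case the change is at most $-I(\{1\},\{y\})+2\delta$.

The numbers of blocks taking part in all these mergers add up to at most $2|B|$. Hence
\[
g(\pi_{+\infty}(B))-g(\pi_{-\infty}(B))\le\sum_{x\text{ adjacent to }1}\phi(x\to1)-\sum_{(1,y)\text{ pivotal}}I(\{1\},\{y\})+2|B|\delta .
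\]
By invariance, $\E\phi(s^{-1}\to1)=\E\phi(1\to s)$. Take expectations and subtract \eqref{eq:edge} for the edges $(1,s)$. All the terms $\phi$ cancel, which proves the inequality. When $g=1$ on nonempty sets, both sides of \eqref{eq:mono} equal $m-1$ in every use above, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For (a), restrict the chains in the definition of $D$ to the ball of radius $j$. The resulting quantity is a continuous function of one finite-dimensional marginal of $\Lambda$, and $D$ is its supremum over $j$.

Let $\alpha_K$ and $\beta_K$ be the expected numbers of pivotal routes and of pivotal tree edges owned by $1$. By definition $\beta_\infty=r-D(\Lambda)$. Chains are finite, so $\beta_K\downarrow\beta_\infty$ as $K\to\infty$.

For (b), take $K=\infty$, and let $x\approx y$ if $x$ and $y$ are connected at every time $t\in\mathbb R$. The equality case of Lemma~\ref{lem:sweep} reads
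\[
1-r=\E\Big[k(B)-\sum_sk(B_{1s})\Big]-\beta_\infty ,
\]
which is the claim.

For (c), take $K<\infty$. By \eqref{eq:euler}, the equality case reads $1-r=1-\alpha_K-\beta_K$. Therefore $\alpha_K\uparrow D(\Lambda)$. For the given $g$, \eqref{eq:euler} yields $\Phi_-=\eta$. We have $I(\{1\},\{y\})=\eta$ on routes and $I(\{1\},\{s\})\ge-\delta$ on tree edges. Lemma~\ref{lem:sweep} now gives $\Phi_+\le(1-\alpha_K)\eta+(2|B|+r)\E\delta$. The left side is that of \eqref{eq:tree}. Let $K\to\infty$.
\end{proof}

\section{Main Results}\label{sec:main}

A \emph{compression scheme} is a sequence of injective maps $f_n$ from the marked graphs on $[n]$ to binary strings. In the next two theorems, $W_n$ is any overlay or permutation overlay.

\begin{thm}\label{thm:entropy}
There is a finite constant $D$ such that $\rank(A_n)/n\to D$ in probability and in mean. Moreover,
\[
\frac{H(W_n)}{n\log n}\to D,\qquad\text{and}\qquad \frac{-\log p_n(W_n)}{n\log n}\to D\quad\text{in probability},
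\]
where $p_n$ is the law of $W_n$.
\end{thm}

\begin{thm}\label{thm:code}
There is one computable prefix-free compression scheme, depending only on the mark sets of $W_n$, such that $\nat(f_n(W_n))/(n\log n)\to D$ in probability and in mean for every such source. Conversely, for every scheme $f'_n$ and every $\epsilon>0$,
\[
\P\big(\nat(f'_n(W_n))\le(D-\epsilon)\,n\log n\big)\to0 .
\]
\end{thm}

Here are three examples.
\begin{enumerate}
\item If every hidden edge is itself a route, then $D$ is the number of hidden edges per vertex. Further routes, such as those that close triangles, do not change $D$.
\item Let the routes be all paths of length two in $\mathcal G(n,d/n)$. The kernel of $A_n$ has one dimension for each bipartite component with at least one edge. Hence
\[
D=\frac d2-\sum_{j\ge2}\frac{j^{j-2}d^{j-1}e^{-dj}}{j!}.
\]
\item Let $S=\{a,b\}$, and let every list be $\{a^jba^{-j}:0\le j<k\}$ with $k\ge2$. These words generate a free group of rank $k$, so $W_n$ converges locally to the $2k$-regular tree. The benchmark of \cite{DA} is $kn\log n+O(n)$, which is also the entropy of a random $2k$-regular graph. Yet $D=2$, by the next theorem.
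\end{enumerate}

\begin{thm}\label{thm:words}
Let $w_1,\dots,w_k\in F$, and let $\rho$ be the least rank of a subgroup of $F$ that contains all of them. Then
\[
\rho\log n!-O(\sqrt n\log^2n)\le H\big(w_1(\sigma),\dots,w_k(\sigma)\big)\le\rho\log n! .
\]
If $\rho=k$, then this tuple can be coupled with $k$ independent uniform permutations so that the expected number of disagreeing values is $O(n^{3/4}\log n)$.
\end{thm}

In particular, the word map takes $(n!)^{\rho}e^{-o(n)}$ values. Two words that do not commute always have $\rho=2$.

Finally, let $W^1_n,\dots,W^k_n$ be overlays of one labelled underlay. For $J\subseteq[k]$, let $D_J$ be the limiting rank per vertex of their routing matrices with indices in $J$, stacked together. Call $(R_1,\dots,R_k)\in[0,\infty)^k$ \emph{achievable} if each $W_n^i$ can be encoded separately with $(R_i+o(1))\,n\log n$ nats so that a joint decoder errs with vanishing probability.

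\begin{cor}\label{cor:sw}
The closure of the achievable region is given by
\[
\sum_{i\in J}R_i\ge D_{[k]}-D_{[k]\setminus J}\qquad\text{for all }J\subseteq[k].
\]
\end{cor}

\begin{proof}
Each subfamily of the overlays is a single overlay, with edge marks that record membership. Theorem~\ref{thm:entropy} thus gives joint asymptotic equipartition. Among the jointly typical tuples, at most $\exp((D_{[k]}-D_{[k]\setminus J}+o(1))\,n\log n)$ agree with a given one outside $J$. Random binning \cite{Cov} now proves achievability. For the converse, append to the messages indexed by $J$ a description of the other overlays at rate $D_{[k]\setminus J}$, and apply the converse in Theorem~\ref{thm:code} to the whole tuple.
\end{proof}

\section{The Universal Compression Scheme}\label{sec:scheme}

The encoder looks for a small graph in which the edges of its input can be routed. A \emph{host} is a finite multigraph $G$ with $[n]\subseteq V(G)$, every component of which meets $[n]$, together with a list of walks between vertices of $[n]$. The host \emph{draws} the simple graph on $[n]$ that joins the distinct ends of these walks. Its \emph{excess} is
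\[
q(G)=|E(G)|-|V(G)|+n .
\]
We call it \emph{$C$-bounded} if it has at most $Cn$ vertices, maximum degree at most $C$, and at most $Cn$ walks, each of length at most $C$.

A $C$-bounded host can be described, up to renaming the vertices outside $[n]$, as follows.
\begin{enumerate}
\item Send $C$ in unary.
\item Choose a spanning forest with one tree rooted at each vertex of $[n]$, and send its shape as a string of $2|V(G)|$ parentheses. This also numbers the vertices.
\item Exactly $q(G)$ edges remain. For each vertex, send in unary how many of them have it as their first endpoint. Then send their other endpoints, with $\lceil\log_2Cn\rceil$ bits each.
\item For each $v\in[n]$, send in unary the number of walks that start at $v$. Send each walk as a sequence of choices among at most $C$ edges, followed by a stop symbol.
\end{enumerate}
This takes $q(G)\log n+O_C(n)$ nats.

A \emph{description} of a marked graph $W$ consists of a host, the list of vertex pairs on which $W$ differs from the graph drawn by that host, and the marks of $W$. Each listed pair takes $2\log n+O(1)$ nats, and the marks take $O(n+|E(W)|)$ nats. We let $f_n(W)$ be the first shortest description of $W$. This scheme is computable and prefix-free. Using the host with no edges gives
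\begin{equation}\label{eq:trivial}
\nat(f_n(W))=O\big(n+|E(W)|\log n\big).
\end{equation}

\subsection{A First Step: Permutation Overlays}

Fix a permutation overlay. Let $\Lambda$ be the route field obtained by applying its rule to i.i.d.\ marks on $T$, and put $D=D(\Lambda)$. Let $\Lambda^{(n)}$ be the route field in which $\Lambda^{(n)}_x$ is the list of $o\cdot x$, where $o$ is an independent uniform vertex of $[n]$. The permutation model converges locally to $T$. So Theorem~\ref{thm:tree}(a) gives
\begin{equation}\label{eq:lsc}
\liminf_{n\to\infty}D(\Lambda^{(n)})\ge D .
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:host}.

\begin{lem}\label{lem:host}
There is a constant $C$ such that, for every $\epsilon>0$, with probability tending to one $W_n$ is drawn by a $C$-bounded host $G_n$ with $\rank(A_n)\le q(G_n)\le(D+\epsilon)n$.
\end{lem}

\begin{lem}\label{lem:rank}
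We have $\rank(A_n)/n\to D$ in probability and in mean. Moreover, $D$ is the von Neumann dimension of the closed span of the routes of $\Lambda$ in $\ell^2(E(T))$.
\end{lem}

The converse rests on the following bound. Let $Z_n$ be the set of all triples $(v,w,v\cdot w)$ with $w$ on the list of $v$.

\begin{prop}\label{prop:cavity}
There is a constant $C_0$, which is zero if all lists are equal and deterministic, such that
\[
H(Z_N)\ge\sum_{n=1}^N D(\Lambda^{(n)})\log n-C_0N-O(\sqrt N\log^2N).
\]
\end{prop}

\begin{proof}
Put $P=\lceil\sqrt N\rceil$ and $n_0=P+r+1$. Throughout, $0\le p<P$ and $n_0\le n\le N$. Write $b(v)=(v\cdot x)_{x\in B}$, and let
\[
Z_n^p=(Z_n,b(1),\dots,b(p)),\qquad c_n^p=H\big(b(p+1)\mid Z_n^p\big).
\]
We use the same notation for pin counts up to $P+r$. By symmetry among the unpinned vertices, $c_n^p$ is nonincreasing in $p$. It lies in $[0,|B|\log n]$. For finite $A\subset F$ put
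\[
\xi_A=(o\cdot x)_{x\in A},\qquad g_n^p(A)=H(\xi_A\mid Z_n^p).
\]

\emph{Step 1: the tree inequality.} Let $g(A)$ be minus the logarithm of the conditional probability, given $Z_n^p$, of the realized value of $\xi_A$. Then $\E g(A)=g_n^p(A)$. Replacing $o$ by $o\cdot x$ preserves its joint law with the model, so $(\Lambda^{(n)},g)$ is invariant. Singletons have $g=\log n$. So do routes, because $Z_n^p$ and the start of a route determine its end.

Write $\nu$ for conditional probability given $Z_n^p$. For $A,A'\subseteq B$,
\[
\E\,e^{g(A\cup A')+g(A\cap A')-g(A)-g(A')}\le\E\sum_{u}\frac{\nu(\xi_A=u_A)\,\nu(\xi_{A'}=u_{A'})}{\nu(\xi_{A\cap A'}=u_{A\cap A'})}=1,
\]
where $u$ ranges over the elements of $[n]^{A\cup A'}$ for which the denominator is positive. Hence $\E\delta\le4^{|B|}$. Theorem~\ref{thm:tree}(c) gives
\begin{equation}\label{eq:step1}
g_n^p(B)-\sum_sg_n^p(B_{1s})\le\big(1-D(\Lambda^{(n)})\big)\log n+C_1
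\end{equation}
for a constant $C_1$. If the lists are equal and deterministic, we apply the theorem to $g_n^p$ itself. This function is submodular, so we may then take $C_1=0$.

\emph{Step 2: deleting a vertex.} Let $n<N$, let $\sigma$ act on $[n+1]$, and put $z=n+1$. Remove $z$ from its cycle in each $\sigma_s$ to obtain permutations $\sigma'$ of $[n]$, and keep the marks. This is the model of size $n$. The vertices $a_s=z\cdot s^{-1}$ are independent and uniform on $[n+1]$, and they are independent of that model. If $a_s\ne z$, let $y_s=(a_s\cdot x)_{x\in B_{1s}}$, computed with $\sigma'$. If $a_s=z$, let $y_s$ be a dummy symbol.

We claim that $Z_n^p$ and $y=(y_s)$ are determined by $Z_{n+1}^p$, by $b(z)$, and by the new lists of the vertices within distance $L$ of $z$. Distances and $b(z)$ refer to $\sigma$. The tuple $b(z)$ determines every $\sigma'$-step from a vertex within distance $2L-1$ of $z$. Such a step increases the distance from $z$ by at most one. So $b(z)$ determines all $\sigma'$-walks of length at most $j$ from any vertex within distance $2L-j$ of $z$. The claim follows from four observations.
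\begin{itemize}
\item A vertex at distance more than $L$ from $z$ keeps its list and its routes.
\item For a vertex within distance $L$, the new list is given and the new routes are determined.
\item A $\sigma'$-walk of length at most $2L$ from a pinned vertex follows the known $\sigma$-walk until the latter hits $z$. It is then at a neighbor of $z$, with at most $2L-1$ steps left.
\item Each entry of $y_s$ is reached in at most $2L-1$ steps of $\sigma'$ from $a_s$ or from $z\cdot s$.
\end{itemize}
The new lists have entropy at most $C_2=|B|^2\log2$, and we may take $C_2=0$ if the lists are equal and deterministic. Therefore
\begin{equation}\label{eq:delete}
H(Z_n^p)+H(y\mid Z_n^p)\le H(Z_{n+1}^p)+c_{n+1}^p+C_2 .
\end{equation}
Conditioning on the root shows that
\begin{equation}\label{eq:root}
g_{n+1}^p(B)=\log(n+1)+\Big(1-\frac p{n+1}\Big)c_{n+1}^p .
\end{equation}

\emph{Step 3: decorrelation.} Condition on the event that no $a_s$ equals $z$. It is independent of $Z_n^p$ and has probability $1-O(1/n)$, so $H(y\mid Z_n^p)$ is at least its conditioned value minus $O(n^{-1}\log n)$. Under this conditioning, $H(y_s\mid Z_n^p)=g_n^p(B_{1s})$.

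The difference $\sum_sH(y_s\mid Z_n^p)-H(y\mid Z_n^p)$ can only increase if each $y_s$ is replaced by the whole tuple $b(a_s)$, computed with $\sigma'$. For distinct unpinned values of the $a_s$, the latter difference equals
\[
rc_n^p-\sum_{j=0}^{r-1}c_n^{p+j}\le r\,(c_n^p-c_n^{p+r}).
\]
The other values have total probability $O(P/n)$. Combining this with \eqref{eq:delete} and \eqref{eq:root} gives
\begin{align*}
H(Z_{n+1}^p)-H(Z_n^p)\ge{}&\log(n+1)-g_{n+1}^p(B)+\sum_sg_n^p(B_{1s})\\
&-C_2-r\,(c_n^p-c_n^{p+r})-O\Big(\frac{P\log n}n\Big).
\end{align*}

\emph{Step 4: summation.} Sum over $n_0\le n<N$. Shifting the index in $g_{n+1}^p(B)$ costs $O(\log N)$, after which \eqref{eq:step1} applies. Next average over $0\le p<P$. The terms $c_n^p-c_n^{p+r}$ telescope in $p$, and they contribute $O(N\log N/P)$ in total. The last error term contributes $O(P\log^2N)$. Finally, $H(Z_N)\ge H(Z_N^p)-P|B|\log N$, and the terms of the stated sum with $n<n_0$ or $n=N$ add up to $O(P\log N)$. This proves the proposition with $C_0=C_1+C_2$.
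\end{proof}

We say that random graphs $W_n$ \emph{have rate $D$} if, for every $\epsilon>0$:
\begin{enumerate}
\item[(R1)] $\P\big(\nat(f_n(W_n))\le(D+\epsilon)\,n\log n\big)\to1$;
\item[(R2)] $\P(W_n\in\mathcal S_n)\to0$ for all sets $\mathcal S_n$ of graphs with $|\mathcal S_n|\le n^{(D-\epsilon)n}$.
\end{enumerate}

\begin{prop}\label{prop:perm}
A permutation overlay has rate $D(\Lambda)$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:host} gives (R1). The degrees in $W_n$ are bounded, and the end of each route from $v$ is $v$ or a neighbor of $v$. So $H(Z_n\mid W_n)=O(n)$. Proposition~\ref{prop:cavity} and \eqref{eq:lsc} then give
\[
H(W_n)\ge(D-o(1))\,n\log n .
\]
Put $\gamma_n=\P(W_n\in\mathcal S_n)$ and fix $\epsilon'>0$. Divide the outcomes into three classes: those in $\mathcal S_n$, the others that have codewords of at most $(D+\epsilon')\,n\log n$ nats, and the rest. The last class has probability $o(1)$ and at most $n^{O(n)}$ elements. Hence
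\[
H(W_n)\le\big(D+\epsilon'-\gamma_n(\epsilon+\epsilon')+o(1)\big)\,n\log n .
\]
It follows that $\limsup\gamma_n\le\epsilon'/(\epsilon+\epsilon')$. Let $\epsilon'\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
The tuple is a function of the $\rho$ permutations given by a basis of a subgroup of rank $\rho$ that contains the $w_i$. This proves the upper bound. For the lower bound, let every list consist of the nontrivial $w_i$. Then $\Lambda^{(n)}=\Lambda$, and Proposition~\ref{prop:cavity} gives the entropy bound $D\log n!-O(\sqrt n\log^2n)$. It remains to show that $D\ge\rho$.

For a finitely generated subgroup $\Gamma\le F$, let $V(\Gamma)\subseteq\ell^2(E(T))$ be the closed span of the geodesics from $x$ to $x\gamma$, for $x\in F$ and $\gamma\in\Gamma$. It suffices to let $\gamma$ run over a generating set. By Lemma~\ref{lem:rank},
\[
\dim V(\Gamma)\le\rank\Gamma,\qquad \dim V(\langle w_1,\dots,w_k\rangle)=D .
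\]
We use Jaikin-Zapirain's theorem that compressed subgroups of free groups are $L^2$-independent \cite{JZ}. In our notation it says: \emph{if $\dim V(\Gamma)<\rank\Gamma$, then $\Gamma$ lies in a subgroup of $F$ of smaller rank.}

We construct subgroups $\Gamma_i$ that contain $w_1,\dots,w_i$ and satisfy
\[
V(\Gamma_i)=V(\langle w_1,\dots,w_i\rangle),\qquad \rank\Gamma_i=\dim V(\Gamma_i).
\]
Start from the trivial group. Given $\Gamma_i$ of rank $d$, let $\Gamma=\langle\Gamma_i,w_{i+1}\rangle$. Then $d\le\dim V(\Gamma)\le\rank\Gamma\le d+1$. If the middle two numbers agree, put $\Gamma_{i+1}=\Gamma$. Otherwise $\Gamma$ lies in a subgroup $\Gamma_{i+1}$ of rank at most $d$. In that case $V(\Gamma)\subseteq V(\Gamma_{i+1})$ and both have dimension $d$, so they coincide, and $\Gamma_{i+1}$ has rank $d$. We conclude that $\rho\le\rank\Gamma_k=D$.

If $\rho=k$, the law of the tuple has relative entropy $O(\sqrt n\log^2n)$ with respect to the uniform law. Lemma~\ref{lem:transport} gives the coupling.
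\end{proof}

\subsection{Step 2: General Overlays}

The following lemma is proved in Appendix~\ref{app:reduce}.

\begin{lem}\label{lem:reduce}
For every overlay and every $\epsilon>0$ there is a permutation overlay $W'_n$, with routing matrix $A'_n$, and a coupling under which, for all large $n$,
\[
\E|E(W_n)\triangle E(W'_n)|\le\epsilon n,\qquad \E|\rank(A_n)-\rank(A'_n)|\le\epsilon n .
\]
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:entropy} and \ref{thm:code}]
Apply Lemma~\ref{lem:reduce} with $\epsilon=j^{-2}$, and let $D_j$ be the rate of the resulting permutation overlay. By Lemma~\ref{lem:rank}, the sequence $D_j$ is Cauchy, and $\rank(A_n)/n$ converges in mean to its limit $D$.

For large $n$, with probability at least $1-1/j$, the graphs $W_n$ and $W'_n$ differ in at most $n/j$ edges. Correcting the host of $W'_n$ then costs $(2/j)\,n\log n+O(n)$ nats. The marks cost $O(n)$ nats in probability. Letting $j\to\infty$ proves (R1) for $W_n$. For (R2), forget the marks and enlarge $\mathcal S_n$ to all graphs within $n/j$ edge changes of one of its members. This multiplies its size by at most $n^{2n/j}$. Proposition~\ref{prop:perm} gives $\limsup\P(W_n\in\mathcal S_n)\le1/j$ for all large $j$. Thus $W_n$ has rate $D$.

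From here on the argument applies to both kinds of overlay. An injective code has at most $2e^x$ codewords of at most $x$ nats, so (R2) gives the converse. With (R1), it shows that $\nat(f_n(W_n))/(n\log n)\to D$ in probability. The convergence holds in mean by \eqref{eq:trivial} and the uniform integrability of the number of routes per vertex.

At most $e^x$ graphs have $p_n\ge e^{-x}$. So (R2) also shows that $-\log p_n(W_n)\ge(D-\epsilon)\,n\log n$ with probability tending to one. By Kraft's inequality,
\[
\P\big(-\log p_n(W_n)>\nat(f_n(W_n))+n\big)\le e^{-n}.
\]
Together these prove asymptotic equipartition. Fatou's lemma gives $\liminf H(W_n)/(n\log n)\ge D$, and the inequality $H(W_n)\le\E\,\nat(f_n(W_n))$ gives the matching upper bound.
\end{proof}

\begin{rem}
Suppose that the degrees of the underlay are uniformly integrable, so that it is an overlay of itself. Applying Theorem~\ref{thm:entropy} to the pair $(X_n,W_n)$ gives
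\[
H(X_n\mid W_n)=\E\dim\ker A_n\,\log n+o(n\log n).
\]
So the uncertainty about the hidden topology is measured by the same kernel that measures the uncertainty about additive edge measurements when the topology is known.
\end{rem}

\section{Conclusion}\label{sec:concl}

For graphs generated by a local rule from a hidden sparse random graph, we showed that the leading term of the entropy is the rank of the routing matrix times $\log n$, and that one scheme attains it for all such sources. Entropy, conditional entropy and the Slepian--Wolf region are then all given by linear algebra, whether or not the graph has short cycles. Two questions remain open. The first is to find the term of order $n$ beyond the case of Theorem~\ref{thm:words}. The second is whether the optimal rate can be reached in polynomial time. As the third example in Section~\ref{sec:main} shows, this would require compressing some locally tree-like graphs far below the rate determined by their local weak limit.

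\appendix

\section{Proofs of Lemmas~\ref{lem:host} and \ref{lem:rank}}\label{app:host}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
The partition of $B$ induced by the relation $\approx$ of Theorem~\ref{thm:tree}(b) takes finitely many values. It is a measurable function of the marks and the Gaussian increments. So, except on an event of probability at most $\epsilon'$, it agrees with a function $\psi$ of these variables in some finite ball. We may assume that $\psi$ always puts $1$ in the same block as every $w\in\Lambda_1$. Place independent Gaussians on the edges of the finite model, and let $\psi_v$ be the partition obtained by evaluating $\psi$ at the root $v$.

Take the graph on $[n]\times B$ that has, for each edge $(v,s)$ and each $x\in B_{1s}$, an edge over $(v,s)$ from $(v,x)$ to $(v\cdot s,s^{-1}x)$. Its components are copies of the ball, namely $\{(u\cdot x^{-1},x):x\in B\}$ for $u\in[n]$. Identify $(v,x)$ with $(v,x')$ whenever $x$ and $x'$ share a block of $\psi_v$. Then merge edges that lie over the same $(v,s)$ and have the same two ends. Call the result $G_n$, and name the class of $(v,1)$ by $v$. Every component of $G_n$ meets $[n]$, and its degrees are at most $2r|B|$.

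If $w$ is on the list of $v$, then $(v,w)$ is identified with $(v,1)$. It is joined to $(v\cdot w,1)$ by a path that projects onto the route. With these walks, $G_n$ is a $C$-bounded host that draws $W_n$, where $C$ depends only on $r$ and $L$.

The number of vertices over $v$ is the number of blocks of $\psi_v$. The number of edges over $(v,s)$ is a bounded function of $\psi_v$ and $\psi_{v\cdot s}$. On the tree, these numbers equal $k(B)$ and $k(B_{1s})$ whenever both approximations are correct. Changing one mark or one Gaussian, or composing one $\sigma_s$ with a transposition, changes their sums by $O(1)$. By local convergence and bounded differences, $q(G_n)/n$ converges in probability to a constant that is at most $D+O(\epsilon')$, by Theorem~\ref{thm:tree}(b).

Consider the real edge chains of $G_n$ whose boundary is supported on $[n]$. Since each component meets $[n]$, they form a space of dimension $|E(G_n)|-(|V(G_n)|-n)=q(G_n)$. Every row of $A_n$ is the projection of such a chain. Hence $\rank(A_n)\le q(G_n)$.
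\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
For a bounded equivariant random operator $Q$ on $\ell^2(E(T))$, put
\[
\tr Q=\E\sum_s\langle Qe_s,e_s\rangle ,
\]
where $e_s$ is the indicator of the edge $(1,s)$. Invariance gives $\tr QQ'=\tr Q'Q$. The von Neumann dimension of an equivariant closed subspace is the trace of its projection. Identify each route with the signed indicator of its geodesic. Let $\Pi$ be the projection onto the space $\mathcal K$ of vectors orthogonal to all routes. We first show that $\tr\Pi\le r-D$.

Fix an integer $\ell\ge2$. Let $t_e$ be the time of the edge $e$, and let $\bar t_e=(t_e+U)\bmod\ell^2$, where $U$ is independent and uniform on $[0,\ell^2)$. Let $\mathcal E$ be the set of edges $e$ for which at least one of the following holds:
\begin{itemize}
\item $\bar t_e\le\ell$;
\item the ends of $e$ are not joined by a chain of routes and of tree edges with times in $[t_e-\ell,\,t_e-1/\ell]$.
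\end{itemize}
The set $\mathcal E$ is jointly invariant with $\Lambda$. Its coordinate projection $Q$ has $\tr Q\le r-D+o(1)$ as $\ell\to\infty$.

Suppose that $\varphi\in\mathcal K$ vanishes on $\mathcal E$. An edge $e\notin\mathcal E$ has its ends joined by a chain of routes and of tree edges $e'$ with $\bar t_{e'}\le\bar t_e-1/\ell$. The signed sum of $\varphi$ around a closed walk in a tree is zero, so $\varphi(e)$ is a signed sum of the values $\varphi(e')$. Induction on $\lfloor\ell\bar t_e\rfloor$ shows that $\varphi=0$. Thus $Q$ is injective on $\mathcal K$, and
\[
\tr\Pi=\lim_{j\to\infty}\tr\big(1-(1-\Pi Q\Pi)^j\big)=\lim_{j\to\infty}\tr\big(1-(1-Q\Pi Q)^j\big)\le\tr Q .
\]
Letting $\ell\to\infty$ gives $\tr\Pi\le r-D$.

The matrices $A_n$, and the routing operator $A$ on $T$, have uniformly bounded absolute row and column sums. Choose $c$ larger than all their squared norms. For each $j$, the nullity of $A_n$ is at most the ordinary trace of $(1-A_n^*A_n/c)^j$. By local convergence, the expectation of this trace, divided by $n$, tends to $\tr(1-A^*A/c)^j$. This decreases to $\tr\Pi$ as $j\to\infty$. Therefore
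\[
\liminf_{n\to\infty}\E\rank(A_n)/n\ge r-\tr\Pi\ge D .
\]
Since $\rank(A_n)/n\le r$, this and Lemma~\ref{lem:host} prove convergence to $D$, and also $r-\tr\Pi=D$.
\end{proof}

\section{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

Adding or removing one route changes the edge set of the overlay, and the rank, by at most one. We therefore only need to control the number of routes that change.

\emph{Truncation and colors.} Call a vertex \emph{exceptional} if it has more than $\Delta$ routes, or if some vertex within distance $R+1$ of it has degree more than $\Delta$. By local convergence and uniform integrability, we can choose $\Delta$ so that the exceptional vertices have at most $\epsilon n/2$ routes in expectation, for large $n$.

Order the edges at each vertex uniformly at random, and orient every edge at random. If both ends of an edge have degree at most $\Delta$, its \emph{color} records the stars of its tail and head, its two marks, and its positions in the two orders. There are finitely many colors, and their numbers per vertex converge in probability. Retain the edges whose colors have positive limiting frequency, and let $\mathcal C$ be the set of these colors. Only $o(n)$ colored edges are discarded, in expectation.

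The \emph{type} of a vertex of degree at most $\Delta$ consists of its star and the colors in $\mathcal C$ of which it is a tail or a head. All other vertices get a dummy type. The types are exchangeable, and their empirical distribution converges in probability to a law $p$. Let $X^\circ$ be the typed graph of retained edges. Its edges of color $c$ form a bijection from the tails of $c$ to the heads of $c$.

Define the \emph{truncated rule} on such typed graphs as follows. It returns the original routes of $v$ if the $R$-ball of $v$ is simple, all vertices of that ball have a nondummy type and have all the edges their stars prescribe, and there are at most $\Delta$ routes. Otherwise it returns nothing. On $X^\circ$ it returns a subset of the original routes, and it misses at most $\epsilon n/2+o(n)$ of them in expectation. Changing one edge or one type changes at most $C(\Delta,R)$ of its routes. It thus suffices to approximate $X^\circ$, keeping the same vertex labels.

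\emph{Removing the simplicity constraint.} Condition on the types, the vertex marks, and the discarded edges with their marks, positions and orientations. The law of $X_n$ depends only on the stars. So the family of bijections is uniform among those that make the whole graph simple.

With probability tending to one, every color in $\mathcal C$ has $\Theta(n)$ edges. Independent uniform bijections then create $O(1)$ loops and parallel edges in expectation. Each such defect can be removed by exchanging the head of the offending edge with that of a distant nondefective edge of the same color. So at least half of all families are within $O(1)$ exchanges of a simple one, and simplicity has probability at least $n^{-O(1)}$. By Lemma~\ref{lem:transport}, after $o(n)$ expected edge changes we may take the bijections to be independent and uniform, given the types.

\emph{Simulation in the permutation model.} Take $S=\mathcal C\cup\{s_0\}$ and a large integer $m$. The mark of a vertex consists of a type with law $p$, a flag that is present with probability $1/m$, and a uniform label, all independent. These types can be coupled with the true ones so that they differ at $o(n)$ vertices in expectation.

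Cut the cycles of $\sigma_{s_0}$ just before each flagged vertex, and call the resulting segments of length at most $m^2$ \emph{blocks}. Call $v$ a \emph{$c$-source} if its type is a tail of $c$, and a \emph{$c$-dock} if the type of $v\cdot c$ is a head of $c$. In each block, join the $i$th $c$-source to $v\cdot c$, where $v$ is the $i$th $c$-dock, whenever both exist. This defines a typed graph $X'$.

The tails and the heads of $c$ have the same probability under $p$. So in a block of length $j$, the numbers of $c$-sources and $c$-docks differ by $O(\sqrt j)$ in expectation. The expected fraction of vertices outside all blocks is $O(1/m)+o(1)$. Hence $O(nm^{-1/2})+o(n)$ sources and docks are unmatched in expectation. Given the marks, $\sigma_{s_0}$ and the sets of docks, the edges of color $c$ form a uniform injection from the matched $c$-sources to the heads of $c$, independently for different $c$.

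Two uniform injections whose domains and codomains differ in $j$ points can be coupled to differ in $O(j)$ edges. Indeed, restrict both to a common domain that is no larger than the intersection of the codomains. Then remove the surplus points from each codomain one at a time, sending the preimage of a removed point to a uniform free point. Both injections stay uniform and end with the same domain and codomain, so they can be taken equal. It follows that $X'$ and $X^\circ$ can be coupled to differ in $O(nm^{-1/2})+o(n)$ edges and types in expectation. Choose $m$ so that this changes at most $\epsilon n/4$ routes in expectation.

Each edge of $X'$ corresponds to a walk of bounded length in the permutation model, which runs along a block and then along an edge $(v,c)$. No other edge of $X'$ uses $(v,c)$. These walks are therefore linearly independent, and rewriting the routes in terms of them preserves the rank of the routing matrix. The construction of $X'$ and the truncated rule are both local. Evaluate them on the marked tree $T$ and record the nontrivial reduced words of the routes. This defines the rule of a permutation overlay. It reproduces the truncated rule on $X'$ at every vertex whose neighborhood, of a suitable fixed radius, is a tree. That excludes only $o(n)$ vertices in expectation, and the lemma follows. \qed

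\end{document}
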